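\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ce}{\mathcal E}
\newcommand{\ci}{\mathcal I}
\newcommand{\ck}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title[Compensated sums with irregular weights]{Limit theorems for compensated sums with irregular weights, with applications to Riemann sums and the Euler method}
\author{Claude}
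\date{Autonomous unpublished manuscript}
\keywords{Compensated weighted sums, fractional Brownian motion, stable convergence, Gubinelli derivative, Sobolev drift, Euler method.}

\begin{abstract}
We study compensated weighted sums driven by a multidimensional fractional Brownian motion with Hurst parameter $H$. A theorem of Liu gives their limit when the noise is scalar, $H<1/2$, and the weight is controlled to an order larger than $1/(2H)$. We show that for adapted sums two moment bounds suffice, and that the threshold in these bounds is optimal. The weight is recovered from the sum by a Rademacher-type theorem and may be discontinuous. The convergence is functional, and the limiting variance constant is $-\zeta(-2H)$. For anticipating controlled weights we obtain a multidimensional functional version of Liu's theorem. As applications, we show that the Riemann sums of an occupation functional converge in mean square at the rate $n^{-H-1/2}$ exactly when the integrand lies in $W^{1,2}$, and we find the sharp rate and the error distribution of the Euler method for additive equations with Lipschitz or Sobolev drift.
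\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be a fractional Brownian motion (fBm) with Hurst parameter $H<1/2$, and let $t_k=k/n$. Many discretization errors are sums of small local functionals of $x$, each multiplied by a weight $y_{t_k}$ that depends on the path. The correlation between the weight and the functional creates a bias, and for small $H$ this bias hides the Gaussian fluctuation; see \cite{LT,NNT}, and \cite{AN} for weighted sums in several dimensions. Liu \cite{Liu} discovered that the biases cancel in the compensated sum
\begin{equation}\label{e.liu}
\sum_{k=0}^{n-1}\sum_{i=1}^{\ell}y^{(i-1)}_{t_k}\int_{t_k}^{t_{k+1}}\frac{(x_u-x_{t_k})^i}{i!}\,du .
\end{equation}
Suppose that $x$ is scalar, that $(y,y',\dots,y^{(\ell-1)})$ is controlled by $x$, and that $\ell H>1/2$. The main theorem of \cite{Liu} states that \eqref{e.liu}, multiplied by $n^{H+1/2}$, converges stably to $c_H^{1/2}\int_0^1y\,dW$, where $W$ is an independent Brownian motion. For $y=g(x)$ the hypothesis asks for more than $1/(2H)$ derivatives of $g$, although none of them appears in the limit.

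The aim of this paper is to remove these derivatives. We consider the sums
\begin{equation}\label{e.sum}
\ce^n_t=\sum_{t_k<t}\int_{t_k}^{t_{k+1}\wedge t}A_{t_ku}\,du,
\qquad A_{st}=f_s(x_t-x_s),
\end{equation}
where $x$ is $d$-dimensional and $f_s:\RR^d\to\RR^m$ is a random Borel function. The sum \eqref{e.liu} is the case $f_s(z)=\sum_iy_s^{(i-1)}z^i/i!$. Our main result follows. Its full form is given in Proposition \ref{p.der} and Theorems \ref{t.main} and \ref{t.ant}.

\begin{theorem}\label{t.intro}
Let $H<1/2$, and let $f_s$ be $\cf_s$-measurable for each $s$. Suppose that for some $q>2$, $\gamma>H+1/2$ and $K<\infty$,
\begin{equation}\label{e.hyp}
\|A_{st}\|_q\le K(t-s)^H,\qquad \|A_{st}-A_{su}-A_{ut}\|_q\le K(t-s)^\gamma,\qquad s<u<t .
\end{equation}
Then there is a predictable process $y$ such that $A_{t,t+h}=y_t(x_{t+h}-x_t)+o(h^H)$ in $L^2$ for almost every $t$, and
\[
n^{H+1/2}\ce^n\longrightarrow c_H^{1/2}\int_0^\cdot y_u\,dW_u\quad\text{stably in }C([0,1];\RR^m),\qquad c_H=-\zeta(-2H).
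\]
If the $f_s$ are the Taylor polynomials of a path controlled to order $\gamma$, the convergence holds without adaptedness and without moment assumptions.
\end{theorem}

The last sentence contains the limit theorem of \cite{Liu}, and extends it to any dimension and from finite-dimensional to functional convergence. The first part asks for no smoothness of $f_s$. For example, if $d=1$ and $A_{st}=\int_{x_s}^{x_t}g(z)\,dz$, it applies to the weight $y=g(x)$ for \emph{every} bounded Borel function $g$. The theorem fails at $\gamma=H+1/2$ (Remark \ref{r.sharp}). With a trapezoidal correction it holds for all $H\in(0,1)$.

In \cite{Liu} the cancellations are computed term by term from Hermite expansions. Here they come from one fact: the conditional density of $x_u$ given $\cf_s$ is smooth in $u>s$, so the trapezoidal rule integrates it accurately. Conditional Gaussian smoothing and dyadic changes of base point are familiar from stochastic sewing \cite{BDG,Le}. We combine them with a martingale decomposition in the manner of Gordin and Hannan \cite{Gordin,Hannan}, which loses no power of $n$ and identifies the limit. The resulting oscillatory It\^o integrals are of the type studied by Rootz\'en \cite{Rootzen}. For anticipating weights we follow the reduction to monomials of \cite{Liu,LT}. Zeta values are classical in mean-square quadrature errors; see e.g.\ \cite{Stein}.

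Our first application concerns the additive equation
\begin{equation}\label{e.sde}
X_t=X_0+\int_0^tb(X_u)\,du+\int_0^t\sigma(u)\,dx_u
\end{equation}
in $\RR^m$, with $H<1/2$, and its Euler approximation $X^n$. In \cite{Liu} the rate $n^{-H-1/2}$ and the error distribution are obtained for scalar noise and $b\in C_b^{\ell+1}$ with $\ell H>1/2$. Multidimensional noise is left there for future work. For $\sigma=\mathrm{Id}$ and Lipschitz $b$, the best rate known to us is $n^{-H-1/2+\ep}$. It is due to Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} for bounded $b$, and to Moritoki \cite{Mor} for unbounded $b$. For Brownian noise, a central limit theorem with irregular drift is proved in \cite{DGL}. We obtain the following (Theorems \ref{t.rate} and \ref{t.euler}).

\begin{theorem}
Let $\sigma\in C^2$. If $b$ is Lipschitz, then $\|\sup_t|X_t-X^n_t|\|_p\le Cn^{-H-1/2}$ for all $p<\infty$. If $\sigma\sigma^\top$ is invertible, and $b$ is Lipschitz or belongs to $W^{1,q}$ with $q>\max(m,2)$, then $n^{H+1/2}(X-X^n)$ converges stably to the solution of
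\begin{equation}\label{e.U}
U_t=\int_0^t\nabla b(X_u)U_u\,du+c_H^{1/2}\int_0^t\big[\nabla b(X_u)\sigma(u)-\sigma'(u)\big]\,dW_u .
\end{equation}
For Lipschitz $b$ of class $C^1$ the invertibility is not needed.
\end{theorem}

Our second application concerns Riemann sums. For $\varphi\in W^{1,2}$, Altmeyer proved the upper bound $n^{-H-1/2}$ for fBm \cite{Alt1}, and central limit theorems for semimartingales \cite{Alt2}. We prove the central limit theorem for fBm, together with the following converse (Theorem \ref{t.sob}).

\begin{theorem}
Let $H<1/2$ and $\varphi\in L^2(\RR^d)$. Then
\[
\lim_{n\to\infty}n^{2H+1}\int_{\RR^d}\EE\Big|\int_0^1\varphi(z+x_u)\,du-\frac1n\sum_{k=0}^{n-1}\varphi(z+x_{t_k})\Big|^2dz=c_H\|\nabla\varphi\|_{L^2}^2,
\]
where the right-hand side is infinite if $\varphi\notin W^{1,2}(\RR^d)$.
\end{theorem}

Section \ref{s.prelim} collects definitions and Gaussian estimates. Section \ref{s.lim} proves the limit theorems and treats Riemann sums. Section \ref{s.euler} is devoted to the Euler method.

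\subsection{Notation}
We use only uniform grids and work on $[0,1]$. On $[0,T]$ the limits acquire a factor $T^{H+1/2}$, by self-similarity. For $u\in[t_k,t_{k+1})$ we set $\eta(u)=t_k$ and $\lambda(u)=t_{k+1}$. We write $\delta F_{st}=F_t-F_s$ and $\delta A_{sut}=A_{st}-A_{su}-A_{ut}$. The error of the trapezoidal rule on the $k$th cell is
\[
Q_k(\phi)=\int_{t_k}^{t_{k+1}}\phi(u)\,du-\frac{\phi(t_k)+\phi(t_{k+1})}{2n}.
\]
It vanishes on constants, and $|Q_k(\phi)|\le n^{-2}\int_{t_k}^{t_{k+1}}|\phi''|$ for smooth $\phi$.

The space $(\Omega,\cf,(\cf_t)_{t\in\RR},P)$ satisfies the usual conditions and carries a two-sided $d$-dimensional $(\cf_t)$-Brownian motion $B$. We write $\EE_s=\EE[\,\cdot\,|\cf_s]$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Matrices carry the Hilbert--Schmidt norm. The process $W$ is a $d$-dimensional Brownian motion independent of $\cf$, defined on an extension. Stable convergence of $Z^n$ to $Z$ means that $(Z^n,Y)\to(Z,Y)$ in law for every $\cf$-measurable $Y$. Constants $C$ never depend on $n$, on the time variables, or on the constant $K$ of \eqref{e.hyp}.

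\section{Preliminary results}\label{s.prelim}

Unless stated otherwise, $x$ is a $d$-dimensional fBm with $H\in(0,1)$.

\subsection{Germs and controlled paths}

\begin{definition}
A \emph{germ} is a family $A_{st}=f_s(\delta x_{st})$, $s<t$, where each $f_s:\Omega\times\RR^d\to\RR^m$ is measurable. We put $A_{ss}=0$. The germ is \emph{adapted} if each $f_s$ is $\cf_s\otimes\mathcal B(\RR^d)$-measurable. It is \emph{admissible} on an interval if \eqref{e.hyp} holds there with some $q>2$ and $\gamma>H+1/2$.
\end{definition}

In \eqref{e.hyp} we may decrease $\gamma$. We therefore assume there that $\gamma<2$, and that $\gamma<1$ if $H<1/2$. We set $\ep_0=\gamma-H-1/2>0$.

\begin{definition}\label{d.ctrl}
For $1\le i\le\ell$, let $y_s^{(i-1)}$ be a random symmetric $i$-linear map from $(\RR^d)^i$ to $\RR^m$. Put
\[
f_s(z)=\sum_{i=1}^\ell\frac1{i!}\,y_s^{(i-1)}[z^{\otimes i}],\qquad r^{(i-1)}_{st}=y_t^{(i-1)}-\nabla^if_s(\delta x_{st}).
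\]
We say that $(y^{(0)},\dots,y^{(\ell-1)})$ is \emph{controlled to order} $\gamma>\ell H$ if, for a finite random variable $G$ and all $i$ and $s<t$,
\[
|y_s^{(i-1)}|\le G,\qquad |r^{(i-1)}_{st}|\le G(t-s)^{\gamma-iH}.
\]
\end{definition}

For $d=1$ the symmetry is automatic. A path that is almost surely controlled by $(x,\ell,H)$ in the sense of \cite{Liu} is controlled to order $(\ell+1)H-\ep$ for all small $\ep>0$. Thus $\ell H>1/2$ gives $\gamma>H+1/2$. Taylor's formula for the polynomial $f_s$ at the point $\delta x_{su}$ shows that the associated germ satisfies
\begin{equation}\label{e.taylor}
\delta A_{sut}=-\sum_{i=1}^\ell\frac1{i!}\,r^{(i-1)}_{su}\big[(\delta x_{ut})^{\otimes i}\big].
\end{equation}

We need the discrete sewing lemma on both sides of the critical exponent.

\begin{lemma}\label{l.sew}
Let $J_{st}$ be indexed by pairs of grid points $s<t$, with $\|\delta J_{sut}\|_p\le N(t-s)^\theta$. Then
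\[
\Big\|J_{st}-\sum_{s\le t_k<t}J_{t_kt_{k+1}}\Big\|_p\le
\begin{cases}CN(t-s)^\theta,&\theta>1,\\ CNn^{1-\theta}(t-s),&0<\theta<1.\end{cases}
\]
\end{lemma}
\begin{proof}
A partition of $[s,t]$ into $j+1\ge2$ intervals has an interior point whose two neighbours are at distance at most $2(t-s)/j$ from each other. Removing this point changes the sum of the $J$'s by at most $N(2(t-s)/j)^\theta$ in $L^p$. Now sum over $1\le j<n(t-s)$.
\end{proof}

\subsection{Conditional Gaussian estimates}
We use the Mandelbrot--Van Ness representation \cite[Theorem 1.3.1]{Mishura}:
\[
x_t=\int_\RR[\ck(t-r)-\ck(-r)]\,dB_r,\qquad \ck(a)=\kappa a^{H-1/2}\mathbf 1_{\{a>0\}},\qquad \kappa^2=\frac{\Gamma(2H+1)\sin\pi H}{\Gamma(H+1/2)^2}.
\]
Every fBm has this form on an extension of its probability space. For $0\le r<u$ put
\[
\mu_{ru}=\EE_rx_u,\qquad v(a)=\frac{\kappa^2a^{2H}}{2H}.
\]
The vector $x_u-\mu_{ru}$ is independent of $\cf_r$ and has law $N(0,v(u-r)\mathrm{Id})$. The path $u\mapsto\mu_{ru}$ is smooth on $(r,\infty)$, and for $j\ge1$,
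\begin{equation}\label{e.mu}
\partial_u^j\mu_{ru}=\int_{-\infty}^r\ck^{(j)}(u-a)\,dB_a,\qquad \|\partial_u^j\mu_{ru}\|_p\le C(u-r)^{H-j}.
\end{equation}

\begin{lemma}\label{l.smooth}
Let $1\le p<q$ and $0\le r<u<u'\le1$. Let $g$ be an $\cf_r\otimes\mathcal B(\RR^d)$-measurable function with $\|g(x_w)\|_q\le N$ for all $w\in[u,u']$. Then
\begin{equation}\label{e.sm1}
\|\EE_r[g(x_{u'})-g(x_u)]\|_p\le CN\,\frac{u'-u}{u-r}.
\end{equation}
If $[u,u']=[t_k,t_{k+1}]$, then also
\begin{equation}\label{e.sm2}
\|\EE_rQ_k(g(x_\cdot))\|_p\le CNn^{-3}(t_k-r)^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Write $v=v(w-r)$ and $\mu=\mu_{rw}$, and let $\varrho_w$ be the density of $N(\mu,v\,\mathrm{Id})$. Then $\EE_rg(x_w)=\int g\varrho_w$. For $j=1,2$, differentiation gives
\[
\partial_w^j\varrho_w(z)=(w-r)^{-j}\,\Xi_j(w,z)\,\varrho_w(z).
\]
Here $\Xi_j$ is a fixed polynomial in $v^{-1/2}(z-\mu)$ and $v^{-1/2}(w-r)^i\partial_w^i\mu$, $i=1,2$. By \eqref{e.mu}, every moment of $\Xi_j(w,x_w)$ is bounded uniformly in $r$ and $w$. H\"older's inequality yields
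\[
\Big\|\int|g(z)|\,|\partial_w^j\varrho_w(z)|\,dz\Big\|_p=(w-r)^{-j}\big\|\EE_r|g(x_w)\Xi_j(w,x_w)|\big\|_p\le CN(w-r)^{-j}.
\]
To conclude, integrate against $|g|$ the bounds $|\varrho_{u'}-\varrho_u|\le\int_u^{u'}|\partial_w\varrho_w|\,dw$ and $|Q_k(\varrho_\cdot)|\le n^{-2}\int_{t_k}^{t_{k+1}}|\partial_w^2\varrho_w|\,dw$.
\end{proof}

\subsection{Two lemmas on oscillatory integrals}
For $M\ge1$ and $a\in(0,1)$ define
\[
\psi_M(a)=\int_0^{M+1}\ck(u-a)\,du-\sum_{j=1}^M\ck(j-a)-\frac12\ck(M+1-a),
\]
and $\psi(a)=-\kappa\,\zeta(\frac12-H,1-a)$, where $\zeta(\cdot,\cdot)$ is the Hurwitz zeta function. We extend both functions with period one.

\begin{lemma}\label{l.psi}
We have $\psi_M-\psi\to0$ uniformly, $\int_0^1\psi=0$, and $\int_0^1\psi^2=-\zeta(-2H)=:c_H$.
\end{lemma}
\begin{proof}
For $M\ge2$, the difference $\psi_M-\psi_{M-1}$ is the trapezoidal error of $\ck(\cdot-a)$ on $[M,M+1]$. It is $O(M^{H-5/2})$ uniformly in $a$, so the sequence converges uniformly. The limit is $\psi$, by the Euler--Maclaurin representation of the Hurwitz function. With $\alpha=H+1/2$, Hurwitz's formula \cite[Theorem 12.6]{Apostol} reads
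\[
\psi(a)=-\frac{2\kappa\Gamma(\alpha)}{(2\pi)^\alpha}\sum_{j\ge1}\frac{\cos(2\pi ja+\pi\alpha/2)}{j^\alpha},\qquad 0<a<1 .
\]
Hence $\psi$ has mean zero. Parseval's identity gives
\[
\int_0^1\psi^2=\frac{2\Gamma(2H+1)\sin(\pi H)}{(2\pi)^{2H+1}}\,\zeta(2H+1),
\]
which is $-\zeta(-2H)$ by the functional equation.
\end{proof}

\begin{lemma}\label{l.osc}
Let $y$ be predictable with $\sup_t\|y_t\|_2<\infty$. Then the finite-dimensional distributions of $\int_0^\cdot y_r\psi(nr)\,dB_r$ converge stably to those of $c_H^{1/2}\int_0^\cdot y_r\,dW_r$.
\end{lemma}
\begin{proof}
For bounded Borel $\phi$, periodicity and Lemma \ref{l.psi} give
\begin{equation}\label{e.fejer}
\int_0^1\phi(r)\psi(nr)\,dr\to0,\qquad\int_0^1\phi(r)\psi(nr)^2\,dr\to c_H\int_0^1\phi(r)\,dr .
\end{equation}
Let $W^n=\int_0^\cdot\psi(nr)\,dB_r$. By \eqref{e.fejer}, the covariances of the Gaussian process $(W^n,B)$ converge to those of $(c_H^{1/2}W,B)$. Since $W^n$ is a function of $B$, its finite-dimensional distributions converge stably. This proves the lemma for bounded simple integrands. In general, approximate $y$ in $L^2(dt\otimes dP)$ by such integrands $y^j$. The errors are controlled by It\^o's isometry and by \eqref{e.fejer} with $\phi(r)=\|y_r-y^j_r\|_2^2$.
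\end{proof}

\section{Limit theorems for compensated sums}\label{s.lim}

In Section \ref{s.der} we construct the weight, and in Section \ref{s.adapted} we prove the limit theorem for adapted germs. Anticipating weights and Riemann sums are deduced from it afterwards.

\subsection{Existence of the weight}\label{s.der}
In the theory of controlled paths \cite{Gub}, the Gubinelli derivative is part of the data. For adapted germs it exists automatically.

\begin{proposition}\label{p.der}
Let $A$ be adapted and admissible on $[0,1]$. There is a predictable $\RR^{m\times d}$-valued process $y$, with $\sup_t\|y_t\|_q\le CK$, such that for almost every $t$,
\begin{equation}\label{e.der}
\lim_{h\downarrow0}h^{-H}\|A_{t,t+h}-y_t\,\delta x_{t,t+h}\|_2=0 .
\end{equation}
If $\tilde y$ is adapted and $h^{-H}(A_{t,t+h}-\tilde y_t\,\delta x_{t,t+h})\to0$ in probability for almost every $t$, then $\tilde y_t=y_t$ a.s.\ for almost every $t$.
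\end{proposition}
We call $y$ the \emph{weight} of $A$.

\begin{proof}
The proof has four steps.

\step{Step 1: Construction of $y$.} For $s\le r<t$ put
\[
Y^s_{rt}=v(t-r)^{-1}\,\EE_r[A_{st}\otimes(x_t-\mu_{rt})],\qquad Y_{rt}=Y^r_{rt}.
\]
The variable $A_{sr}$ is $\cf_r$-measurable. So the conditional H\"older inequality and \eqref{e.hyp} give
\begin{equation}\label{e.Y}
\|Y_{rt}\|_q\le CK,\qquad\|Y^s_{rt}-Y_{rt}\|_q\le CK(t-s)^\gamma(t-r)^{-H}.
\end{equation}
Given $\cf_s$ and $x_t$, the mean of $x_t-\mu_{rt}$ is $\frac{v(t-r)}{v(t-s)}(x_t-\mu_{st})$. Since $A_{st}=f_s(x_t-x_s)$, it follows that $\EE_sY^s_{rt}=Y_{st}$. Therefore
\[
\|\EE_sY_{rt}-Y_{st}\|_q\le CK(t-s)^{\gamma-H}
\]
whenever $t-r\ge(t-s)/2$. Chaining along the points $t-2^{-j}(t-s)$ extends this bound to all $r\in(s,t)$.

Let $y_t$ be a weak limit point in $L^q$ of $Y_{rt}$ as $r\uparrow t$. It is $\cf_{t-}$-measurable, and
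\begin{equation}\label{e.Yy}
\|y_t\|_q\le CK,\qquad\|\EE_sy_t-Y_{st}\|_q\le CK(t-s)^{\gamma-H}.
\end{equation}
By martingale convergence, $\EE_sy_t\to y_t$ in $L^q$ as $s\uparrow t$, and hence $Y_{st}\to y_t$. Let $s_j(t)$ be the largest multiple of $2^{-j}$ strictly below $t$. The processes $t\mapsto Y_{s_j(t)t}$ are predictable, and they converge in $L^q(dt\otimes dP)$ by dominated convergence. So $y$ agrees, for almost every $t$, with a predictable process.

\step{Step 2: Linearization of the centred germ.} Put $\nu=(\gamma-H)/2$. We claim that for every $\cf_s$-measurable matrix $a$,
\begin{equation}\label{e.lin}
\|A_{st}-\EE_sA_{st}-a(x_t-\mu_{st})\|_2\le C(t-s)^H\big[(K+\|a\|_2)(t-s)^\nu+\|y_t-a\|_2\big].
\end{equation}
Define $\ep$ by $\ep^H=(t-s)^\nu$, and let $r=t-\ep(t-s)$. Writing $A_{st}=A_{sr}+A_{rt}+\delta A_{srt}$, we get
\[
\|A_{st}-\EE_rA_{st}-a(x_t-\mu_{rt})\|_2\le C(K+\|a\|_2)\,\ep^H(t-s)^H+2K(t-s)^\gamma .
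\]
Next, $\EE_rA_{st}=\Phi(\mu_{rt})$, where $\Phi$ is the convolution of $f_s(\cdot-x_s)$ with $N(0,v(t-r)\mathrm{Id})$. The function $\Phi$ is smooth and $\cf_s$-measurable, and $\nabla\Phi(\mu_{rt})=Y^s_{rt}$. The vector $\mu_{rt}-\mu_{st}$ is centred Gaussian, independent of $\cf_s$, with covariance at most $v(t-s)\mathrm{Id}$. The Gaussian Poincar\'e inequality, applied conditionally on $\cf_s$, gives
\[
\|\EE_rA_{st}-\EE_sA_{st}-a(\mu_{rt}-\mu_{st})\|_2\le v(t-s)^{1/2}\,\|Y^s_{rt}-a\|_2 .
\]
Finally, \eqref{e.Y} and \eqref{e.Yy} give
\[
\|Y^s_{rt}-a\|_2\le CK\ep^{-H}(t-s)^{\gamma-H}+\|\EE_r(y_t-a)\|_2 .
\]
The last three displays prove \eqref{e.lin}.

\step{Step 3: Differentiability.} Let $t\in(0,1)$ be a Lebesgue point of $u\mapsto y_u\in L^q(\Omega)$. We can choose $u=u(h)\in(t,t+h)$ such that $t+h-u=o(h)$ and $\|y_u-y_t\|_q\to0$ as $h\downarrow0$. Fix $R\ge1$, and put $s=t-Rh$ and $a=\EE_sy_t$. Then $\|a-y_t\|_q$ and $\|a-y_u\|_q$ tend to zero. Applying \eqref{e.lin} on $[s,u]$ and on $[s,t]$, and subtracting, we obtain in $L^2$
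\[
A_{su}-A_{st}-a\,\delta x_{tu}=\EE_s[A_{su}-A_{st}]-a(\mu_{su}-\mu_{st})+o(h^H).
\]
By \eqref{e.sm1} and \eqref{e.mu}, the first two terms on the right have $L^2$ norm at most $CKR^{H-1}h^H$. By \eqref{e.hyp} and H\"older's inequality, the left-hand side equals $A_{t,t+h}-y_t\,\delta x_{t,t+h}+o(h^H)$. So the upper limit in \eqref{e.der} is at most $CKR^{H-1}$. Now let $R\to\infty$.

\step{Step 4: Uniqueness.} Given $\cf_t$, the vector $h^{-H}\delta x_{t,t+h}$ is Gaussian with covariance $v(1)\mathrm{Id}$. So $(y_t-\tilde y_t)h^{-H}\delta x_{t,t+h}$ can tend to zero in probability only if $y_t=\tilde y_t$ a.s.
\end{proof}

\subsection{Adapted sums}\label{s.adapted}
For a germ $A$ we consider the sum $\ce^n$ of \eqref{e.sum} and its trapezoidal version
\[
\widehat\ce^n_t=\ce^n_t-\frac12\int_0^tA_{\eta(u)\lambda(u)}\,du .
\]
At grid points, $\widehat\ce^n_{t_j}=\sum_{k<j}\xi_k$ with $\xi_k=Q_k(A_{t_k\cdot})$. The next lemma accounts for all the cancellations.

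\begin{lemma}\label{l.key}
Let $i\le k$ and $1\le p<q$. If $A$ is adapted and admissible on $[t_i,t_{k+1}]$, then
\[
\|\EE_{t_i}\xi_k\|_p\le CK\big(n^{-1-H}(1+k-i)^{H-2}+n^{-1-\gamma}\big).
\]
\end{lemma}
\begin{proof}
The case $i=k$ follows from $\|\xi_k\|_q\le2Kn^{-1-H}$, so let $i<k$. Put $\xi_k^s=Q_k(A_{s\cdot})$ for $s\le t_k$. By \eqref{e.sm2},
\[
\|\EE_{t_i}\xi_k^{t_i}\|_p\le CKn^{-1-H}(k-i)^{H-2}.
\]
It remains to compare $\xi_k^{t_i}$ with $\xi_k=\xi_k^{t_k}$. Since $Q_k$ vanishes on constants,
\begin{equation}\label{e.base}
\xi_k^s-\xi_k^r=Q_k(\delta A_{sr\cdot}),\qquad s<r\le t_k .
\end{equation}
Moreover $\delta A_{sru}=g(x_u)$ for $u>r$, where $g(z)=f_s(z-x_s)-A_{sr}-f_r(z-x_r)$ is $\cf_r$-measurable.

Set $s_0=t_k$ and $s_l=\max(t_k-2^{l-1}/n,\,t_i)$ for $l\ge1$. By \eqref{e.base} and \eqref{e.hyp}, $\|\xi_k^{s_1}-\xi_k^{s_0}\|_p\le CKn^{-1-\gamma}$. If $l\ge1$ and $s_l>t_i$, then \eqref{e.base} and \eqref{e.sm2} give
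\[
\|\EE_{s_l}[\xi_k^{s_{l+1}}-\xi_k^{s_l}]\|_p\le CK(2^l/n)^\gamma\,n^{-3}(2^l/n)^{-2}=CKn^{-1-\gamma}2^{l(\gamma-2)} .
\]
The same bound holds with $\EE_{t_i}$ in place of $\EE_{s_l}$. Since $\gamma<2$, we may sum over $l$.
\end{proof}

\begin{theorem}\label{t.main}
Let $H\in(0,1)$, and let $A$ be adapted and admissible on $[0,1]$, with weight $y$. Put $Z^n=n^{H+1/2}\widehat\ce^n$.

\noindent\emph{(i)} For $2\le p<q$ and $s<t$, we have $\|\delta Z^n_{st}\|_p\le CK(t-s)^{1/2}$. For this bound it is enough that $A$ be adapted and admissible on an interval that contains $[s,t]$ and has its endpoints on the grid.

\noindent\emph{(ii)} For every $t$, $\ \big\|Z^n_t-\int_0^ty_r\psi(nr)\,dB_r\big\|_2\to0$.

\noindent\emph{(iii)} $Z^n\to c_H^{1/2}\int_0^\cdot y_r\,dW_r$ stably in $C([0,1];\RR^m)$.

\noindent If $H<1/2$, then \emph{(i)--(iii)} also hold for $Z^n=n^{H+1/2}\ce^n$.
\end{theorem}

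\begin{proof}
We divide the proof into five steps.

\step{Step 1: A martingale decomposition.} Fix integers $0\le i_0<i_1\le n$. Put $N=i_1-i_0$, $L=\lceil N^{1/2}\rceil$ and $\Delta_i=\EE_{t_{i+1}}-\EE_{t_i}$. Since $\xi_k$ is $\cf_{t_{k+1}}$-measurable, telescoping gives
\begin{equation}\label{e.dec}
\sum_{k=i_0}^{i_1-1}\xi_k=\mathcal R+\sum_{i=i_0}^{i_1-1}D_i,
\end{equation}
where
\[
\mathcal R=\sum_{k=i_0}^{i_1-1}\EE_{t_{(k-L)\vee i_0}}\xi_k,\qquad D_i=\sum_{k=i}^{(i+L)\wedge(i_1-1)}\Delta_i\xi_k .
\]
The $D_i$ are martingale differences. By Lemma \ref{l.key} and $N\le n$,
\begin{align}
\|\mathcal R\|_p&\le CK\big(n^{-1-H}(1+NL^{H-2})+Nn^{-1-\gamma}\big)\notag\\
&\le CKn^{-1-H}\big(N^{H/2}+N^{1/2}n^{-\ep_0}\big).\label{e.R}
\end{align}
Since $\|\Delta_i\xi_k\|_p\le2\|\EE_{t_{i+1}}\xi_k\|_p$, the same lemma gives
\begin{equation}\label{e.Dxi}
\|\Delta_i\xi_k\|_p\le CKn^{-1-H}\big((1+k-i)^{H-2}+n^{-1/2-\ep_0}\big).
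\end{equation}
As $H<1$ and $L+1\le3n^{1/2}$, it follows that
\begin{equation}\label{e.D}
\|D_i\|_p\le CKn^{-1-H}.
\end{equation}

\step{Step 2: Proof of (i).} By \eqref{e.R}, \eqref{e.D}, and the inequalities of Burkholder and Minkowski, the sum \eqref{e.dec} has $L^p$ norm at most $CKn^{-1-H}N^{1/2}$. This is (i) for grid points. If $s$ and $t$ lie in the same cell, then \eqref{e.hyp} gives directly
\begin{equation}\label{e.cell}
\|\delta Z^n_{st}\|_p\le CKn^{1/2}(t-s)\le CK(t-s)^{1/2}.
\end{equation}
The general case follows by splitting $[s,t]$ into three parts.

\step{Step 3: Linearization of $D_i$.} Fix $t>0$ and $M\ge1$. Take $i_0=0$ and $i_1=\lfloor nt\rfloor$, with $n$ so large that $L\ge M$. For $i\in I=\{1,\dots,i_1-M-1\}$ put $D_i^M=\sum_{k=i}^{i+M}\Delta_i\xi_k$. By \eqref{e.Dxi},
\begin{equation}\label{e.DM}
\|D_i-D_i^M\|_2\le CKn^{-1-H}(M^{H-1}+n^{-\ep_0}).
\end{equation}
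For $i\in I$ and $r\in[t_{i-1},t_i)$ define
\[
e_n(r)=n^{1+H}\sum_{k=i}^{i+M}\|\xi_k-y_rQ_k(x)\|_2,
\]
and let $e_n(r)=0$ for all other $r$. By \eqref{e.base},
\[
\xi_k-y_rQ_k(x)=Q_k(A_{r\cdot}-y_r\,\delta x_{r\cdot})-Q_k(\delta A_{rt_k\cdot}).
\]
Only times in $(r,r+(M+2)/n]$ occur here. So \eqref{e.hyp} and Proposition \ref{p.der} show that $e_n$ is bounded uniformly in $n$ and tends to zero almost everywhere. Hence $\int_0^1e_n^2\to0$.

For $u\ge t_i$ we have $\Delta_ix_u=\int_{t_i}^{t_{i+1}}\ck(u-r)\,dB_r$. By the homogeneity of $\ck$ and the definition of $\psi_M$,
\[
n^{H+1/2}\sum_{k=i}^{i+M}\Delta_iQ_k(x)=\int_{t_i}^{t_{i+1}}\psi_M(nr)\,dB_r .
\]
For $i\ge1$ and $r\in(t_i,t_{i+1}]$ let $\bar y^n_r=n\int_{t_{i-1}}^{t_i}y_u\,du$, which is $\cf_{t_i}$-measurable. On $[0,t_1]$ let $\bar y^n=0$. Since $\Delta_i$ is a contraction of $L^2$, averaging over $r\in[t_{i-1},t_i)$ gives
\begin{equation}\label{e.avg}
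\Big\|n^{H+1/2}D_i^M-\int_{t_i}^{t_{i+1}}\bar y^n_r\,\psi_M(nr)\,dB_r\Big\|_2^2\le\int_{t_{i-1}}^{t_i}e_n(r)^2\,dr,\qquad i\in I .
\end{equation}

\step{Step 4: Proof of (ii) and (iii).} By \eqref{e.R}, $n^{H+1/2}\|\mathcal R\|_2\to0$. At most $M+2$ cells that meet $[0,t)$ have an index outside $I$. By \eqref{e.D} and \eqref{e.cell} their contribution is negligible, and the same is true for the stochastic integral. The variables estimated in \eqref{e.DM} and in \eqref{e.avg} are martingale differences in $i$. By orthogonality,
\[
\limsup_{n\to\infty}\Big\|Z^n_t-\int_0^t\bar y^n_r\,\psi_M(nr)\,dB_r\Big\|_2\le CKM^{H-1}.
\]
Replacing $\psi_M$ by $\psi$ costs at most $CK\sup|\psi_M-\psi|$. The functions $r\mapsto\|\bar y^n_r-y_r\|_2^2$ are uniformly bounded and tend to zero in $L^1(0,1)$, while the functions $\psi(n\,\cdot)^2$ are uniformly integrable. So replacing $\bar y^n$ by $y$ costs $o(1)$. Letting $M\to\infty$ and using Lemma \ref{l.psi}, we obtain (ii).

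By (ii) and Lemma \ref{l.osc}, the finite-dimensional distributions of $Z^n$ converge stably. By (i) with $p>2$ and Kolmogorov's criterion, $Z^n$ is tight. This proves (iii).

\step{Step 5: Removing the correction.} Let $H<1/2$, so that $\gamma<1$. Lemma \ref{l.sew}, applied to $J=A$, gives for grid points $s<t$
\begin{align}
n^{H+1/2}\|\delta(\ce^n-\widehat\ce^n)_{st}\|_q&=\frac{n^{H-1/2}}2\Big\|\sum_{s\le t_k<t}A_{t_kt_{k+1}}\Big\|_q\notag\\
&\le CK\big(n^{H-1/2}(t-s)^H+n^{-\ep_0}(t-s)\big).\label{e.corr}
\end{align}
The right-hand side tends to zero. It is at most $CK(t-s)^{1/2}$, because $t-s\ge1/n$. The bound \eqref{e.cell} also holds for $n^{H+1/2}\ce^n$. The last assertion follows. Note that this step does not use adaptedness.
\end{proof}

\begin{remark}\label{r.sharp}
The condition $\gamma>H+1/2$ cannot be relaxed. Let $H<1/2$, $\alpha=1+1/(2H)$ and $A_{st}=|\delta x_{st}|^\alpha$. Then \eqref{e.hyp} holds with $\gamma=H+1/2$ and every $q$, and \eqref{e.der} holds with $y=0$. But $n^{H+1/2}\ce^n_1$ has the law of $\frac1n\sum_{k<n}\int_k^{k+1}|\delta x_{ku}|^\alpha du$. By the ergodic theorem it converges in probability to the positive constant $\EE|x_1|^\alpha/(H+3/2)$.
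\end{remark}

\subsection{Anticipating controlled weights}

\begin{theorem}\label{t.ant}
Let $H\in(0,1)$. Let $(y^{(0)},\dots,y^{(\ell-1)})$ be controlled to order $\gamma>\max(\ell H,H+1/2)$, not necessarily adapted, and let $A$ be the associated germ. Then
\[
n^{H+1/2}\widehat\ce^n\to c_H^{1/2}\int_0^\cdot y^{(0)}_u\,dW_u\qquad\text{stably in }C([0,1];\RR^m).
\]
If $H<1/2$, the same holds for $n^{H+1/2}\ce^n$.
\end{theorem}

\begin{proof}
We may multiply the path by $\mathbf 1_{\{G\le G_0\}}$ and let $G_0\to\infty$ at the end. So we assume that $G$ is bounded. By \eqref{e.taylor}, $A$ is then admissible for every $q$. In view of \eqref{e.corr}, it suffices to treat $Z^n=n^{H+1/2}\widehat\ce^n$.

\step{Step 1: Reduction to monomials.} For grid points $s<t$ put
\[
S^i_{st}=\frac{n^{H+1/2}}{i!}\sum_{s\le t_k<t}Q_k\big((\delta x_{s\cdot})^{\otimes i}\big),\qquad J_{st}=\sum_{i=1}^\ell y_s^{(i-1)}[S^i_{st}].
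\]
On $[s,t]$, the germ $(u,w)\mapsto(\delta x_{sw})^{\otimes i}-(\delta x_{su})^{\otimes i}$ is adapted and additive. It satisfies \eqref{e.hyp} for every $q$, with $K=C(t-s)^{(i-1)H}$. Theorem \ref{t.main}(i) gives, for all $p$,
\[
\|S^i_{st}\|_p\le C(t-s)^{1/2+(i-1)H}.
\]
We have $J_{t_kt_{k+1}}=n^{H+1/2}\xi_k$ and, by \eqref{e.taylor}, $\delta J_{sut}=-\sum_ir^{(i-1)}_{su}[S^i_{ut}]$. Thus $\|\delta J_{sut}\|_p\le C(t-s)^\theta$ with $\theta=\gamma-H+1/2>1$, and Lemma \ref{l.sew} yields
\begin{equation}\label{e.ZJ}
\|\delta Z^n_{st}-J_{st}\|_p\le C(t-s)^\theta .
\end{equation}
Together with \eqref{e.cell}, this gives $\|\delta Z^n_{st}\|_p\le C(t-s)^{1/2}$ for all $s<t$. Hence $Z^n$ is tight.

\step{Step 2: The limit.} Fix a partition $\{s_j\}$ of $[0,1]$ that contains a given finite set of times, and let $s_j^n=\lfloor ns_j\rfloor/n$. Expand $f_s(z-x_s)=\sum_{|\alpha|\le\ell}c_\alpha(s)z^\alpha$. The random coefficients $c_\alpha$ are continuous in $s$, since $\gamma>\ell H$. Let $Z^{n,\alpha}$ be the normalized trapezoidal sum of the adapted germ $x_t^\alpha-x_s^\alpha$. Then
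\[
J_{s^n_js^n_{j+1}}=\sum_\alpha c_\alpha(s_j^n)\,\delta Z^{n,\alpha}_{s^n_js^n_{j+1}} .
\]
Apply Theorem \ref{t.main}(iii) to the vector $(Z^{n,\alpha})_\alpha$. It shows that these variables converge stably, jointly in $j$, to
\[
c_H^{1/2}\int_{s_j}^{s_{j+1}}\nabla f_{s_j}(\delta x_{s_ju})\,dW_u=c_H^{1/2}\int_{s_j}^{s_{j+1}}\big(y^{(0)}_u-r^{(0)}_{s_ju}\big)\,dW_u .
\]
Now sum over $j$, and let the mesh of $\{s_j\}$ tend to zero. The errors \eqref{e.ZJ} vanish because $\theta>1$. The integrals of $r^{(0)}$ vanish by the isometry, because $\gamma>H$. This identifies the finite-dimensional distributions.
\end{proof}

Taking $y^{(0)}\equiv1$ and $d=m=1$ shows that the constant $c_H$, defined in \cite{Liu} by a series, equals $-\zeta(-2H)$. For $d\ge2$, Definition \ref{d.ctrl} involves only symmetric tensors. We do not treat expansions that contain L\'evy areas.

\subsection{Riemann sums}
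From now on $H<1/2$. For a measurable process $F$ put
\[
\ci^n_t(F)=n^{H+1/2}\int_0^t(F_u-F_{\eta(u)})\,du .
\]

\begin{corollary}\label{c.riem}
Let $A$ be an adapted germ such that, for some $q>2$ and $\gamma>H+1/2$,
\begin{equation}\label{e.F}
\|A_{st}\|_q\le K(t-s)^H,\qquad\|\delta F_{st}-A_{st}\|_q\le K(t-s)^\gamma .
\end{equation}
Then $A$ is admissible, and \emph{(i)--(iii)} of Theorem \ref{t.main} hold for $Z^n=\ci^n(F)$. For \emph{(i)} it is enough that \eqref{e.F} hold on an interval that contains $[s,t]$ and has its endpoints on the grid.
\end{corollary}
\begin{proof}
Since $\delta F$ is additive, $\|\delta A_{sut}\|_q\le3K(t-s)^\gamma$. The increment of $\ci^n(F)-n^{H+1/2}\ce^n$ over $[s,t]$ has $L^q$ norm at most $Kn^{-\ep_0}(t-s)$.
\end{proof}

In particular, let $\varphi$ be Lipschitz on $\RR^d$. The corollary applies to $F=\varphi(x)$ and $A=\delta F$, with $K\le C\,\mathrm{Lip}(\varphi)$. By Rademacher's theorem and the uniqueness in Proposition \ref{p.der}, the weight is $\nabla\varphi(x_t)$. We now determine the exact function space.

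\begin{theorem}\label{t.sob}
Let $\varphi\in L^2(\RR^d)$ be a Borel function.

\noindent\emph{(i)} As $n\to\infty$, the integral $\int_{\RR^d}\|\ci^n_1(\varphi(z+x))\|_2^2\,dz$ tends to $c_H\|\nabla\varphi\|^2_{L^2}$ if $\varphi\in W^{1,2}(\RR^d)$, and to $+\infty$ otherwise.

\noindent\emph{(ii)} Let $\varphi\in W^{1,2}(\RR^d)$. Let $z_0$ be $\cf_0$-measurable and independent of $x$, with a bounded density. Then the finite-dimensional distributions of $\ci^n(\varphi(z_0+x))$ converge stably to those of $c_H^{1/2}\int_0^\cdot\nabla\varphi(z_0+x_u)\,dW_u$.
\end{theorem}
\begin{proof}
As in \cite{Alt1}, we use Plancherel's theorem. With the unitary Fourier transform,
\begin{equation}\label{e.pl}
\int\|\ci^n_t(\varphi(z+x))\|_2^2\,dz=\int|\hat\varphi(\theta)|^2\,\|\ci^n_t(e^{\mathbf i\theta\cdot x})\|_2^2\,d\theta .
\end{equation}
Apply Corollary \ref{c.riem} to the Lipschitz function $z\mapsto e^{\mathbf i\theta\cdot z}$, with values in $\RR^2$. Its weight has norm $|\theta|$. Parts (i) and (ii) of Theorem \ref{t.main} give
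\[
\|\ci^n_t(e^{\mathbf i\theta\cdot x})\|_2^2\le C|\theta|^2,\qquad\|\ci^n_1(e^{\mathbf i\theta\cdot x})\|_2^2\to c_H|\theta|^2 .
\]
Dominated convergence and Fatou's lemma now prove (i).

For $\varphi\in C_c^\infty$, assertion (ii) follows from Corollary \ref{c.riem}. For any $\varphi\in W^{1,2}$, \eqref{e.pl} and the bound on the density give
\[
\sup_n\|\ci^n_t(\varphi(z_0+x))\|_2+\Big\|\int_0^t\nabla\varphi(z_0+x_u)\,dW_u\Big\|_2\le C\|\nabla\varphi\|_{L^2}.
\]
So (ii) extends to $W^{1,2}$ by density.
\end{proof}

\section{Euler method for additive SDEs}\label{s.euler}

Let $H<1/2$, $X_0\in\RR^m$, $b:\RR^m\to\RR^m$ and $\sigma\in C^2([0,1];\RR^{m\times d})$. Integrals against $dx$ are defined by integration by parts. Let $X$ be an adapted solution of \eqref{e.sde}, and put
\[
X^n_t=X_0+\int_0^tb(X^n_{\eta(u)})\,du+\int_0^t\sigma(\eta(u))\,dx_u,\qquad U^n=n^{H+1/2}(X-X^n).
\]
Constants may now depend on $X_0$, $b$ and $\sigma$. We write $|\cdot|_\infty$ for the supremum norm on $[0,1]$.

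\subsection{Rate of convergence}
We first express the error through a Riemann sum. Set
\[
F_t=b(X_t)-\sigma'(t)x_t,\qquad V^n=\ci^n(F).
\]
Integration and summation by parts give
\[
\int_0^{t_j}[\sigma(u)-\sigma(\eta(u))]\,dx_u=-\int_0^{t_j}\sigma'(u)x_u\,du+\sum_{k<j}\delta\sigma_{t_kt_{k+1}}x_{t_{k+1}} .
\]
Since $\sigma\in C^2$, the last sum equals $\int_0^{t_j}\sigma'(\eta(u))x_{\eta(u)}\,du+O(|x|_\infty/n)$. An incomplete cell also contributes $O(|x|_\infty/n)$. Hence
\begin{equation}\label{e.err}
U^n_t=n^{H+1/2}\int_0^t\big[b(X_{\eta(u)})-b(X^n_{\eta(u)})\big]du+V^n_t+\rho^n_t,\qquad|\rho^n|_\infty\le C|x|_\infty n^{H-1/2}.
\end{equation}

We attach to $F$ the adapted germ
\[
A_{st}=b(X_s+\sigma(s)\delta x_{st})-b(X_s)-\sigma'(s)\delta x_{st}.
\]
Suppose that $b$ has at most linear growth, and that
\begin{equation}\label{e.Theta}
|b(z+w)-b(z)|\le\Theta(z)|w|\qquad\text{for all }z,w,
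\end{equation}
for some $\Theta:\RR^m\to[0,\infty]$. By Gronwall's inequality, $|X|_\infty\le C\Lambda$ with $\Lambda=1+|x|_\infty$. Therefore $|\delta X_{st}-\sigma(s)\delta x_{st}|\le C\Lambda(t-s)$, and
\begin{equation}\label{e.AF}
|A_{st}|\le C(1+\Theta(X_s))|\delta x_{st}|,\qquad|\delta F_{st}-A_{st}|\le C\Lambda(1+\Theta(X_t))(t-s).
\end{equation}

\begin{theorem}\label{t.rate}
If $b$ is Lipschitz, then $\big\||X-X^n|_\infty\big\|_p\le Cn^{-H-1/2}$ for every $p<\infty$.
\end{theorem}
\begin{proof}
Here $\Theta$ is constant, and $\Lambda$ has all moments. By \eqref{e.AF}, condition \eqref{e.F} holds with $\gamma=1$ and every $q$. Corollary \ref{c.riem} and Kolmogorov's criterion give $\sup_n\||V^n|_\infty\|_p<\infty$. Now apply Gronwall's inequality to \eqref{e.err}.
\end{proof}

\subsection{Asymptotic error distribution}

\begin{theorem}\label{t.euler}
Assume one of the following:

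\noindent\emph{(a)} $b$ is Lipschitz and of class $C^1$;

\noindent\emph{(b)} $\sigma(t)\sigma(t)^\top$ is invertible for all $t$, and $b\in W^{1,q}(\RR^m;\RR^m)$ for some finite $q>\max(m,2)$;

\noindent\emph{(c)} $\sigma(t)\sigma(t)^\top$ is invertible for all $t$, and $b$ is Lipschitz.

\noindent Then $U^n$ converges stably in $C([0,1];\RR^m)$ to the solution $U$ of \eqref{e.U}.
\end{theorem}

In case (b), $b$ denotes the continuous representative, which is bounded. An adapted solution then exists on a suitable filtered space, by reversing the change of measure in Step 1 below. The limit $U$ is nonzero, so that the rate is exact, unless $\nabla b(X)\sigma=\sigma'$ holds $dt\otimes dP$-almost everywhere.

\begin{proof}
We treat (a) and (b) in Steps 1--3, and (c) in Step 4. For $\ep>0$ let
\[
\omega_\ep(z)=\sup_{0<|w|\le\ep}|w|^{-1}\,|b(z+w)-b(z)-\nabla b(z)w| .
\]

\step{Step 1: Estimates in case (b).} Put $\beta=Hm/q<1/2$. We claim that for $1\le p<q$,
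\begin{equation}\label{e.kry}
\|g(X_t)\|_p\le Ct^{-\beta}\|g\|_{L^q(\RR^m)} .
\end{equation}
We use Girsanov's theorem, as in \cite{NO}. The process $h_u=\sigma^\top(\sigma\sigma^\top)^{-1}(u)\,b(X_u)$ is bounded and adapted. So is
\[
w_r=c\int_0^r(r-u)^{-H-1/2}h_u\,du .
\]
By the beta integral, we can choose $c$ so that $\int_0^t\ck(t-r)w_r\,dr=\int_0^th_u\,du$. Let $\tilde P$ be the measure under which $\tilde B=B+\int_0^{\cdot\vee0}w_r\,dr$ is a Brownian motion. As $w$ is bounded, $dP/d\tilde P$ has all moments.

Under $\tilde P$, the process $\tilde x=x+\int_0^\cdot h_u\,du$ is an fBm, and $X_t=X_0+\int_0^t\sigma\,d\tilde x$ is Gaussian. The kernel of this integral with respect to $\tilde B$, at $r\in(0,t)$, is
\[
\sigma(t)\ck(t-r)-\int_r^t\sigma'(u)\ck(u-r)\,du=\ck(t-r)\big(\sigma(t)+O(t-r)\big).
\]
Hence the covariance of $X_t$ is at least $C^{-1}t^{2H}\mathrm{Id}$, and its density is at most $Ct^{-Hm}$. H\"older's inequality gives \eqref{e.kry}.

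Next fix $q_0\in(m,q)$. By Morrey's inequality \cite[\S5.6.2]{Evans}, \eqref{e.Theta} holds with $\Theta=C(\mathcal M|\nabla b|^{q_0})^{1/q_0}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The maximal theorem gives $\Theta\in L^q$. Moreover $b$ is differentiable almost everywhere \cite[\S5.8.3]{Evans}. Since $\omega_\ep\le\Theta+|\nabla b|$, we have $\|\omega_\ep\|_{L^q}\to0$ as $\ep\to0$.

\step{Step 2: Convergence of $V^n$.} We show that, stably in $C([0,1];\RR^m)$,
\begin{equation}\label{e.V}
V^n\to c_H^{1/2}\int_0^\cdot\big[\nabla b(X_u)\sigma(u)-\sigma'(u)\big]\,dW_u .
\end{equation}
In both cases $b$ is a.s.\ differentiable at $X_t$, for each $t>0$. Thus $h^{-H}(A_{t,t+h}-y_t\,\delta x_{t,t+h})\to0$ in probability, with $y_t=\nabla b(X_t)\sigma(t)-\sigma'(t)$. In case (a), \eqref{e.V} now follows from \eqref{e.AF}, Corollary \ref{c.riem} and Proposition \ref{p.der}.

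In case (b), fix $2<p<p_1<q$. By \eqref{e.AF} and \eqref{e.kry}, condition \eqref{e.F} holds on $[s_0,1]$ with exponent $p_1$, $\gamma=1$ and $K=Cs_0^{-\beta}$. For grid points $0<s_0<s_1$, Corollary \ref{c.riem} and Kolmogorov's criterion give
\[
\Big\|\sup_{t\in[s_0,s_1]}|\delta V^n_{s_0t}|\Big\|_p\le Cs_0^{-\beta}(s_1-s_0)^{1/2}.
\]
We sum this over the intervals $[2^j/n,2^{j+1}/n]$ that meet $[0,\ep]$. On $[0,1/n]$ we use $|V^n_t|\le C\Lambda n^{H-1/2}$. The result is
\begin{equation}\label{e.small}
\limsup_{n\to\infty}\Big\|\sup_{t\le\ep}|V^n_t|\Big\|_p\le C\ep^{1/2-\beta}.
\end{equation}
Let $\chi$ be smooth, equal to $0$ on $[0,\ep/4]$ and to $1$ on $[\ep/2,1]$. The process $\chi F$ and the germ $\chi(s)A_{st}$ satisfy \eqref{e.F} on $[0,1]$, and the weight is $\chi y$. For large $n$, the processes $\ci^n(\chi F)$ and $V^n$ have the same increments on $[\ep,1]$. So these increments converge stably to those of the limit in \eqref{e.V}. By \eqref{e.kry}, $\int_0^1\|y_u\|_2^2\,du<\infty$. Letting $\ep\to0$ and using \eqref{e.small}, we obtain \eqref{e.V}.

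\step{Step 3: Linearization of the error equation.} Since $U^n_0=0$, Gronwall's inequality in \eqref{e.err} gives
\[
|U^n|_\infty\le|V^n+\rho^n|_\infty\exp\Big(\int_{1/n}^1\Theta(X_{\eta(u)})\,du\Big).
\]
In case (a), $\Theta$ is constant. In case (b), the integral is bounded in $L^1$ by \eqref{e.kry}, because $\eta(u)\ge u/2$ for $u\ge1/n$. Thus $|U^n|_\infty$ is bounded in probability, and $\ep_n=|X-X^n|_\infty\to0$ in probability. By \eqref{e.err} and the tightness of $V^n$, also $\sup_u|U^n_u-U^n_{\eta(u)}|\to0$ in probability.

Now rewrite \eqref{e.err} as
\begin{equation}\label{e.linU}
U^n_t=\int_0^t\nabla b(X_u)U^n_u\,du+V^n_t+\rho^n_t+\tilde\rho^n_t .
\end{equation}
The new remainder satisfies
\begin{align*}
|\tilde\rho^n|_\infty\le{}&|U^n|_\infty\int_{1/n}^1\Big(\omega_{\ep_n}(X_{\eta(u)})+|\nabla b(X_{\eta(u)})-\nabla b(X_u)|\Big)du\\
&+\sup_u|U^n_u-U^n_{\eta(u)}|\int_0^1|\nabla b(X_u)|\,du .
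\end{align*}
The second integral is a.s.\ finite. We check that the first tends to zero in probability. In case (a) this follows from the local uniform continuity of $\nabla b$. In case (b), \eqref{e.kry} gives
\[
\sup_n\EE\int_{1/n}^1\omega_\ep(X_{\eta(u)})\,du\le C\|\omega_\ep\|_{L^q},
\]
which handles the first term, since $\omega_\ep$ increases with $\ep$. For the second term, approximate $\nabla b$ in $L^q$ by continuous functions with compact support, and use \eqref{e.kry} again. Hence $|\tilde\rho^n|_\infty\to0$ in probability.

The solution of the linear equation \eqref{e.linU} depends continuously on the coefficient $\nabla b(X_\cdot)\in L^1(0,1)$ and on the forcing term in $C([0,1];\RR^m)$. The coefficient is $\cf$-measurable. So the stable convergence \eqref{e.V} gives $U^n\to U$ stably.

\step{Step 4: Case (c).} Let $b_R$ be a compactly supported Lipschitz function equal to $b$ on $\{|z|\le R\}$. It satisfies (b). On the event $\{|X|_\infty\le R-1\}$, the solutions and the limits $U$ for $b$ and $b_R$ coincide. If in addition $|X-X^n|_\infty\le1$, the Euler approximations coincide as well. By Theorem \ref{t.rate}, the probability of both events tends to one as $n\to\infty$ and then $R\to\infty$. This completes the proof.
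\end{proof}

\end{document}
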